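\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cf}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{A short proof of localization for stationary multicomponent coagulation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady states of the multicomponent Smoluchowski equation which are sustained by a source or by a constant mass flux. Ferreira, Lukkarinen, Nota and Vel\'azquez proved that the large clusters in such a state have asymptotically the composition of the injected material. We give a short, self-contained proof of their theorem for the same class of kernels and solutions. The mass flux through a given size defines a probability distribution of compositions, whose mean is fixed by the conservation laws. We show that its variance drops by a fixed fraction whenever the size is multiplied by a fixed factor. The same inequality gives an algebraic rate of localization and shows that constant flux solutions are supported on a ray.
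\end{abstract}

\tableofcontents

\section{Introduction}

Aerosol particles are usually built from several chemical species. They grow by merging, while new small particles are supplied from outside. If there are $d$ species, a cluster is described by a vector $x\in\R^d_*:=[0,\infty)^d\setminus\{0\}$. Its size is $|x|=\sum_j x_j$, and its relative composition is $x/|x|$. A steady distribution $f$ of clusters solves
\begin{equation}\label{eq:stat}
0=\frac12\int_{\{0<y<x\}}K(x-y,y)f(x-y)f(y)\,dy-f(x)\int_{\R^d_*}K(x,y)f(y)\,dy+\eta(x),
\end{equation}
where $K$ is the coagulation kernel, $\eta$ is the source, and $0<y<x$ means that $y$ and $x-y$ belong to $\R^d_*$. The discrete model is the special case of measures carried by the integer points.

For $d=1$, the existence of such steady states was studied in \cite{FLNV1d,Lau}. The case of several components is treated in \cite{FLNVex}. Here we take a solution as given and ask for the composition of its large clusters.

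\subsection{Assumptions on the kernel}

Throughout the paper, $K$ is a symmetric Borel function such that
\begin{equation}\label{eq:K}
c_1\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p}\le K(x,y)\le c_2\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p},
\qquad x,y\in\R^d_*,
\end{equation}
where $0<c_1\le c_2<\infty$, and the exponents $\gamma,p\in\R$ satisfy
\begin{equation}\label{eq:a}
a:=\frac{1-\gamma-2p}{2}>0.
\end{equation}
These are the hypotheses of \cite{FLNV}, except that we do not need $K$ to be continuous. For continuous kernels satisfying \eqref{eq:K}, condition \eqref{eq:a} is exactly the condition for steady states with a source to exist \cite{FLNVex}. The Brownian kernel corresponds to $\gamma=0$, $p=1/3$.

\subsection{Localization and the idea of the proof}

Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV} proved that every solution of \eqref{eq:stat} \emph{localizes}: as $R\to\infty$, all but a vanishing fraction of the clusters with size comparable to $R$ have $x/|x|$ close to the composition $\theta_0$ of the injected mass.

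The phenomenon had been seen in explicit solutions by Krapivsky and Ben-Naim \cite{KbN}. It was later established for time-dependent, mass conserving solutions \cite{FLNVtime,FP}. For gelling kernels of product type, it has been proved by branching processes \cite{HKS} and, with a rate, by moment equations \cite{FK}. For the stationary problem with general kernels, the proof in \cite{FLNV} is the only one known to us.

That proof starts from the test function $\|x\|^2/|x|$, where $\|\cdot\|$ is the Euclidean norm, and shows that the associated dissipation is finite. Together with growth bounds from \cite{FLNVex} and a concentration lemma on the simplex, this gives convergence to a Dirac mass along subsequences. The limit is then identified by splitting the flux integral into three regions and using a diagonal argument. For constant flux solutions, the analysis is carried out at both small and large sizes.

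We work instead with the distribution $\nu_R$ of the mass flowing through size $R$. By conservation of each species, its mean composition is \emph{exactly} $\theta_0$, so there is no limit to identify. Let $V(R)$ be the variance of the composition under $\nu_R$, and let $W(R)$ be the mean square distance from $\theta_0$ in a shell of clusters with size comparable to $R$. Then $V(R)+W(R)$ is the mean square distance between the compositions of two independent clusters, one drawn from $\nu_R$ and one from the shell. Mergers of such pairs dissipate a proportional amount of variance, and therefore
\[
V(R)+W(R)\le C_*\,[V(R)-V(\Lambda R)]
\]
with fixed constants $C_*,\Lambda>1$. Hence $V$ and $W$ decay like a power of $R$. This inequality replaces the concentration lemma, the compactness argument and the identification of the limit, and it covers both classes of solutions at once.

The inequality is the new step; the other ingredients have earlier sources. The quadratic test function is that of \cite{FLNV}, and our identity \eqref{eq:diss} is a centred form of the dissipation formula in \cite[Section~6]{FLNV}. Lemma~\ref{lem:growth} is a version of the growth bounds of \cite{FLNV1d,FLNVex}, which are also derived from the flux; we prove it in full. Absorbing a power of $|x|$ into $f$ is a known device, used in \cite{FLNV,Lau} and traced in \cite{Lau} to \cite{Dub}. The final iteration is the one in Widman's hole-filling method \cite{Wid}. None of our proofs relies on a result from these papers.

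\subsection{Notation and plan}

For $v\in\R^d$ we set $|v|=\sum_j|v_j|$, so that $|v|^2\le d\|v\|^2$. We always write
\[
x=r\theta,\qquad y=\rho\sigma,\qquad r=|x|,\qquad \rho=|y|.
\]
Thus $\theta$ and $\sigma$ lie in the simplex $\Delta^{d-1}=\{\theta\in\R^d_*:|\theta|=1\}$, and $\|\theta-\sigma\|^2\le2$. Integrals without a stated domain are over $\R^d_*$. This set carries the relative topology, so a compact support avoids the origin but may meet the faces of the cone.

Section~\ref{sec:def} defines the solutions and Section~\ref{sec:main} states the theorems. All the estimates are in Section~\ref{sec:tools}. The theorems are deduced from them in Sections~\ref{sec:inj} and~\ref{sec:flux}.

\section{Classes of stationary solutions}\label{sec:def}

We use the solution concepts of \cite[Section~2]{FLNV}. They rest on the weak form of \eqref{eq:stat}: for all $\varphi\in C^1_c(\R^d_*)$,
\begin{equation}\label{eq:weak}
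\int\varphi(x)\,\eta(dx)=\frac12\iint[\varphi(x)+\varphi(y)-\varphi(x+y)]\,K(x,y)f(dx)f(dy).
\end{equation}
Solutions are non-negative Radon measures on $\R^d_*$ with
\begin{equation}\label{eq:mom}
\int_{\{r<1\}}r^{1-p}f(dx)+\int_{\{r\ge1\}}r^{\gamma+p}f(dx)<\infty.
\end{equation}

\subsection{Injection solutions}

\begin{definition}\label{def:inj}
Let $\eta\ne0$ be a finite non-negative measure supported in $\{1\le|x|\le L\}$, where $L>1$. A \emph{stationary injection solution} is a non-negative Radon measure $f$, supported in $\{|x|\ge1\}$, which satisfies \eqref{eq:weak} and \eqref{eq:mom}. Its flux vector is $J_0=\int x\,\eta(dx)$.
\end{definition}

In the discrete model, one is given a symmetric kernel satisfying \eqref{eq:K} on $\N^d_*=\{0,1,2,\dots\}^d\setminus\{0\}$, and a finitely supported source $s_\alpha\ge0$ which is not identically zero. A family $(n_\alpha)_{\alpha\in\N^d_*}$ is a \emph{discrete stationary injection solution} if $f=\sum_\alpha n_\alpha\delta_\alpha$ satisfies Definition~\ref{def:inj} with $\eta=\sum_\alpha s_\alpha\delta_\alpha$.

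\subsection{Constant flux solutions}

\begin{definition}\label{def:flux}
A \emph{constant flux solution} with flux vector $J_0\in\R^d_*$ is a non-negative Radon measure $f$ which satisfies \eqref{eq:mom}, solves \eqref{eq:weak} with $\eta=0$, and obeys
\begin{equation}\label{eq:constflux}
\iint x\,\cf{r\le z<r+\rho}\,K(x,y)f(dx)f(dy)=J_0\qquad\text{for all }z>0.
\end{equation}
\end{definition}

For both classes we put $\theta_0=J_0/|J_0|\in\Delta^{d-1}$.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:inj}
Assume \eqref{eq:K} and \eqref{eq:a}. There are $b\in(0,1)$ and $\kappa,C>0$, depending only on $a,c_1,c_2$, with the following property. Let $f$ be a stationary injection solution, and let
\[
S_R=\{x\in\R^d_*:R\le|x|\le R/b\}.
\]
Then for all $R\ge2L$, $q\in\R$ and $\delta>0$ we have $f(S_R)>0$ and
\begin{equation}\label{eq:rate}
\frac{\int_{S_R\cap\{|\theta-\theta_0|>\delta\}}|x|^qf(dx)}{\int_{S_R}|x|^qf(dx)}
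\le\frac{C\,d\,b^{-|q+p-1|}}{\delta^2}\Big(\frac LR\Big)^{\kappa}.
\end{equation}
In particular, with $\delta(R)=R^{-\kappa/3}$,
\begin{equation}\label{eq:loc}
\lim_{R\to\infty}\frac{\int_{S_R\cap\{|\theta-\theta_0|\le\delta(R)\}}|x|^qf(dx)}{\int_{S_R}|x|^qf(dx)}=1.
\end{equation}
\end{theorem}

The main theorem of \cite{FLNV}, Theorem~3.1 there, is stated for a measure $F$ in the variables $(r,\theta)$. That measure is the image of $\sqrt d\,|x|^{1-d}f(dx)$, so the theorem follows from \eqref{eq:loc} with $q=1-d$. The next two statements contain the remaining results of that paper, \cite[Theorems~3.2 and~3.3]{FLNV}.

\begin{theorem}\label{thm:disc}
Assume \eqref{eq:a}, and let $(n_\alpha)$ be a discrete stationary injection solution. With $S_R$ and $\kappa$ as above, and $\theta_0=\sum_\alpha\alpha s_\alpha/\sum_\alpha|\alpha|s_\alpha$,
\[
\lim_{R\to\infty}
\frac{\sum_{\alpha\in S_R}n_\alpha\,\cf{|\alpha/|\alpha|-\theta_0|\le R^{-\kappa/3}}}{\sum_{\alpha\in S_R}n_\alpha}=1.
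\]
\end{theorem}

\begin{theorem}\label{thm:flux}
Assume \eqref{eq:K} and \eqref{eq:a}. Every constant flux solution $f$ is supported on the ray $\{r\theta_0:r>0\}$. Its image under $x\mapsto|x|$ is a one-component constant flux solution, with kernel $K(r\theta_0,\rho\theta_0)$ and flux $|J_0|$.
\end{theorem}

\begin{remark}
The results of \cite{FLNV} hold with an unspecified function $\delta(R)\to0$. The algebraic bound \eqref{eq:rate} appears to be new. We do not claim that our exponent $\kappa$ is optimal.
\end{remark}

\section{Technical tools}\label{sec:tools}

In this section $f$ is a solution of either class. We set
\[
I=[2L,\infty)\ \text{ for an injection solution},\qquad I=(0,\infty)\ \text{ for a constant flux solution}.
\]
Replacing $(f,\eta)$ by $(f/\sqrt{|J_0|},\eta/|J_0|)$ does not affect the theorems, so we assume $|J_0|=1$, that is, $J_0=\theta_0$. All constants depend only on $a,c_1,c_2$, and $C$ may change from line to line.

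\subsection{The flux measure}

Put $\mu(dx)=r^{1-p}f(dx)$. The kernel bounds \eqref{eq:K} become
\begin{equation}\label{eq:Kmu}
c_1\frac{\mu(dx)\mu(dy)}{(r+\rho)^{2a}}\le\frac{r\rho}{r+\rho}\,K(x,y)f(dx)f(dy)\le c_2\frac{\mu(dx)\mu(dy)}{(r+\rho)^{2a}}.
\end{equation}
Since $1-p-2a=\gamma+p$, condition \eqref{eq:mom} implies that
\[
M(R)=\mu(\{r\le R\})\qquad\text{and}\qquad N(R)=\int\frac{\mu(dy)}{(R+\rho)^{2a}}
\]
are finite for every $R>0$.

Fix a non-increasing $C^1$ function $\phi$ which equals $1$ on $[0,3/4]$ and $0$ on $[1,\infty)$, and let $\phi_R(r)=\phi(r/R)$. The \emph{flux measure} at size $R>0$ is
\begin{equation}\label{eq:nu}
\nu_R(dx)=r f(dx)\int[\phi_R(r)-\phi_R(r+\rho)]\,K(x,y)f(dy).
\end{equation}
The bracket is non-negative, and it vanishes unless $r\le R$ and $r+\rho\ge3R/4$. On that set we have $r+\rho\le R+\rho\le3(r+\rho)$, and the bracket is at most $\min\{1,\|\phi'\|_\infty\,\rho/R\}\le C\rho/(r+\rho)$. Hence \eqref{eq:Kmu} gives
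\begin{equation}\label{eq:dom}
0\le\nu_R(dx)\le C\,N(R)\,\cf{r\le R}\,\mu(dx).
\end{equation}
In particular $\nu_R$ is a finite measure. We define
\[
V(R)=\int\|\theta-\theta_0\|^2\,\nu_R(dx).
\]

\begin{lemma}\label{lem:balance}
For every $R>0$ we have $\nu_R(\R^d_*)\le1$. For $R\in I$,
\begin{equation}\label{eq:mean}
\nu_R(\R^d_*)=1,\qquad\int\theta\,\nu_R(dx)=\theta_0.
\end{equation}
For $R\in I$ and $R'>R$,
\begin{equation}\label{eq:diss}
V(R)-V(R')=\frac12\iint(\phi_{R'}-\phi_R)(r+\rho)\,\|\theta-\sigma\|^2\,\frac{r\rho}{r+\rho}\,K(x,y)f(dx)f(dy).
\end{equation}
\end{lemma}

\begin{proof}
For a function of the form $\varphi(x)=r\chi(r)g(\theta)$ we have
\begin{equation}\label{eq:alg}
\begin{split}
\varphi(x)+\varphi(y)-\varphi(x+y)
={}&rg(\theta)[\chi(r)-\chi(r+\rho)]+\rho g(\sigma)[\chi(\rho)-\chi(r+\rho)]\\
&+\chi(r+\rho)\,D_g,
\end{split}
\end{equation}
where $D_g=rg(\theta)+\rho g(\sigma)-(r+\rho)\,g\big(\frac{r\theta+\rho\sigma}{r+\rho}\big)$. By the symmetry of $K$, the first two terms contribute equally to \eqref{eq:weak}.

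For an injection solution, take $\chi=\phi_R$ and $g(\theta)=\theta_j$, so that $D_g=0$. This $\varphi$ may be used in \eqref{eq:weak}, because cutting it off near the origin changes nothing on $\{r\ge1\}$. We obtain
\[
\int\theta\,\nu_R(dx)=\int x\,\phi_R(r)\,\eta(dx).
\]
The right side is at most $\theta_0$ in each component, and it equals $\theta_0$ when $R\ge2L$. For a constant flux solution, multiply \eqref{eq:constflux} by $-\phi_R'(z)\ge0$ and integrate over $z>0$. By Tonelli's theorem, $\int\theta\,\nu_R(dx)=\theta_0$. In both cases, summing the components gives the claims about the total mass.

For \eqref{eq:diss}, take $\chi=\phi_{R'}-\phi_R$ and $g(\theta)=\|\theta-\theta_0\|^2$. Then $\varphi\in C_c^1(\R^d_*)$, and $\varphi$ vanishes on the support of $\eta$. Expanding the squares gives
\[
D_g=\frac{r\rho}{r+\rho}\,\|\theta-\sigma\|^2.
\]
The first two terms of \eqref{eq:alg} are integrable, since $\nu_R$ and $\nu_{R'}$ are finite, and together they contribute $V(R')-V(R)$ to \eqref{eq:weak}. The third term is non-negative and contributes the right side of \eqref{eq:diss}. The sum of the contributions is zero.
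\end{proof}

\subsection{Growth bounds}

\begin{lemma}\label{lem:growth}
There is $b\in(0,1)$, depending only on $a,c_1,c_2$, such that for all $R\in I$,
\[
N(R)\le CR^{-a}\qquad\text{and}\qquad\mu(S_R)\ge R^a,\quad\text{where }S_R=\{R\le r\le R/b\}.
\]
\end{lemma}

\begin{proof}
Let $z>0$, and consider \eqref{eq:nu} with $R=4z/3$. For $r,\rho\in[2z/3,z]$ the bracket equals $1$. Since $r\ge r\rho/(r+\rho)$, Lemma~\ref{lem:balance} and \eqref{eq:Kmu} give
\[
1\ge\nu_{4z/3}(\R^d_*)\ge c_1(2z)^{-2a}\,\mu(\{2z/3\le r\le z\})^2.
\]
Thus $\mu(\{2z/3\le r\le z\})\le Cz^a$. As $a>0$, summing over $z=(2/3)^nR$, $n\ge0$, yields $M(R)\le C_1R^a$ for all $R>0$. It follows that
\[
N(R)=2a\int_0^\infty\frac{M(z)}{(R+z)^{2a+1}}\,dz\le CR^{-a}.
\]
For $R\in I$, integrating \eqref{eq:dom} gives $1\le CN(R)M(R)$. Hence $M(R)\ge C_2R^a$ with $C_2>0$, and
\[
\mu(S_R)\ge M(R/b)-M(R)\ge(C_2b^{-a}-C_1)R^a.
\]
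Choose $b\in(0,1)$ so that $C_2b^{-a}\ge C_1+1$.
\end{proof}

\subsection{A variance inequality}

With $b$ fixed by Lemma~\ref{lem:growth}, let $\Lambda=3/b$ and
\[
W(R)=\frac1{\mu(S_R)}\int_{S_R}\|\sigma-\theta_0\|^2\,\mu(dy),\qquad R\in I.
\]

\begin{proposition}\label{prop:key}
There is a constant $C_*>1$ such that
\begin{equation}\label{eq:key}
V(R)+W(R)\le C_*\,[V(R)-V(\Lambda R)]\qquad\text{for all }R\in I.
\end{equation}
Consequently there is $\kappa>0$, depending only on $a,c_1,c_2$, such that
\begin{equation}\label{eq:decay}
W(R)\le C\,(R_0/R)^\kappa\qquad\text{for all }R_0\in I\text{ and }R\ge R_0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:mean}, for every $\sigma\in\Delta^{d-1}$,
\[
V(R)+\|\sigma-\theta_0\|^2=\int\|\theta-\sigma\|^2\,\nu_R(dx).
\]
Average this over $y\in S_R$ with respect to $\mu$, and apply \eqref{eq:dom} and Lemma~\ref{lem:growth}:
\[
V(R)+W(R)\le CR^{-2a}\int_{S_R}\int_{\{r\le R\}}\|\theta-\sigma\|^2\,\mu(dx)\mu(dy).
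\]
Every pair in this integral satisfies $R\le r+\rho\le2R/b\le\frac34\Lambda R$, and so $(\phi_{\Lambda R}-\phi_R)(r+\rho)=1$. The integrand of \eqref{eq:diss} is non-negative. Keeping only these pairs and using \eqref{eq:Kmu}, we get
\[
V(R)-V(\Lambda R)\ge\frac{c_1}{2}\Big(\frac{2R}{b}\Big)^{-2a}\int_{S_R}\int_{\{r\le R\}}\|\theta-\sigma\|^2\,\mu(dx)\mu(dy).
\]
The last two displays prove \eqref{eq:key}.

Define $\kappa>0$ by $\Lambda^{-\kappa}=1-1/C_*$. Since $V,W\ge0$, inequality \eqref{eq:key} gives both $W(R)\le C_*V(R)$ and $V(\Lambda R)\le\Lambda^{-\kappa}V(R)$ on $I$. Let $n\ge0$ be the integer with $\Lambda^n\le R/R_0<\Lambda^{n+1}$. Then $\Lambda^{-n}R\in I$, and since $V\le2$,
\[
W(R)\le C_*\Lambda^{-n\kappa}\,V(\Lambda^{-n}R)\le2C_*\Lambda^\kappa\,(R_0/R)^\kappa.\qedhere
\]
\end{proof}

\section{Localization of the continuous and discrete injection solutions}\label{sec:inj}

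\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Let $R\ge2L$. Lemma~\ref{lem:growth} shows that $f(S_R)>0$. By Chebyshev's inequality and \eqref{eq:decay} with $R_0=2L$,
\[
\frac{\mu(S_R\cap\{|\theta-\theta_0|>\delta\})}{\mu(S_R)}\le\frac{d\,W(R)}{\delta^2}\le\frac{Cd}{\delta^2}\Big(\frac LR\Big)^\kappa.
\]
We have $r^qf(dx)=r^{q+p-1}\mu(dx)$, and the ratio of the largest to the smallest value of $r^{q+p-1}$ on $S_R$ is $b^{-|q+p-1|}$. This gives \eqref{eq:rate}. For $\delta=R^{-\kappa/3}$ the right side of \eqref{eq:rate} is $O(R^{-\kappa/3})$, which proves \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Outside $\N^d_*\times\N^d_*$, define $K$ to be the lower bound in \eqref{eq:K}. Then apply Theorem~\ref{thm:inj} to $f=\sum_\alpha n_\alpha\delta_\alpha$ with $q=0$.
\end{proof}

\section{Localization of the constant flux solutions}\label{sec:flux}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
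Here $I=(0,\infty)$, so we may let $R_0\to0$ in \eqref{eq:decay}. Thus $W(R)=0$ for every $R>0$. Countably many shells $S_R$ cover $\R^d_*$, and therefore $x=|x|\theta_0$ for $f$-almost every $x$.

In particular, $K(x,y)=K(r\theta_0,\rho\theta_0)$ almost everywhere with respect to $f\otimes f$. Let $H$ be the image of $f$ under $x\mapsto|x|$; it inherits \eqref{eq:mom}. Taking $\varphi(x)=\psi(|x|)$ in \eqref{eq:weak}, with $\psi\in C^1_c(0,\infty)$, gives the one-component weak equation for $H$. Summing the components of \eqref{eq:constflux} shows that $H$ has constant flux $|J_0|$.
\end{proof}

\end{document}
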